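\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\spn}{span}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Matroid Online Bipartite Matching and Vertex Cover by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Wong generalized online bipartite matching and vertex cover by placing a monotone submodular function on the offline vertices. Their main theorem says that the optimal competitive ratios survive: $1-1/e$ for fractional matching and $e/(e-1)$ for vertex cover.

We give an elementary proof of both statements. Each online vertex collects marginal values along a clock that runs from $0$ to $1$, and stops when it holds one unit. Let $P(t)$ be the total collected by time $t$. The vertices that have stopped and the neighbors of the others form a vertex cover of cost at most $P(t)+P'(t)$. Integrating against $e^t$ finishes the proof. No Lov\'asz extension, convex duality, principal partition or rounding is needed.

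The same argument applies to the original algorithm of Wang and Wong, and it also proves their theorem on Greedy in the random arrival model.
\end{abstract}

\section{Introduction}

In online advertising, impressions must be assigned to ads as they appear, and several ads often share a budget. A hotel chain may pay for 60 displays of one ad and 50 of another, but for only 90 in all. Wang and Wong~\cite{WW16} modeled this by allowing each set $S$ of ads at most $f(S)$ impressions, where $f$ is monotone and submodular. They called the problem Matroid Online Bipartite Matching (MOBM), and its covering counterpart Matroid Online Bipartite Vertex Cover (MOBVC). Their main theorem gives one algorithm that is optimal for both.

Without shared budgets, one pours each impression into its least loaded neighbors. With them, an ad lies in exponentially many constraints, and it is unclear how loaded it is. Earlier proofs answer with a fractional dual solution or with a structure theory of loads in a polymatroid. We show that it is enough to count the online vertices that are already fully matched.

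\subsection{Our results and techniques}

We give new proofs of the following results of~\cite{WW16}.
\begin{itemize}
\item The main theorem: one algorithm is $(1-1/e)$-competitive for fractional MOBM and $e/(e-1)$-competitive for MOBVC, under adversarial arrivals (Theorem~\ref{thm:main}).
\item Greedy is $(1-1/e)$-competitive for integral MOBM under random arrivals (Theorem~\ref{thm:random}).
\end{itemize}
The whole proof of the main theorem is in Sections~\ref{sec:facts}, \ref{sec:alg} and~\ref{sec:analysis}. It invokes no outside result and rests on two observations.

\paragraph{One clock for all vertices}
What a vertex collects does not depend on later arrivals. We may therefore analyze the algorithm as if all online vertices ran together on one clock. The matching is then an average of vectors that each respect the budgets, so it respects them too. We never follow how a potential or a dual solution changes from one arrival to the next.

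\paragraph{An integral cover at every time}
At time $t$, take the online vertices that have stopped and the neighbors of those still running. The first part costs at most the amount matched so far, because each of its members holds one unit. The second part costs exactly the rate at which the matching is growing. This one inequality gives both competitive ratios.

\subsection{Previous works}

The ratio $1-1/e$ for online bipartite matching is due to Karp, Vazirani and Vazirani~\cite{KVV90}. Already for $f(S)=|S|$, it is the best possible for fractional matching (see~\cite{Feige18}), and $e/(e-1)$ is the best possible for vertex cover~\cite{KMMO94,WW15}.

The closest work is~\cite{WW16} itself. Its primal-dual proof, in the style of~\cite{BJN07}, uses a convex program built on the Lov\'asz extension. It tracks a bar chart of that extension with an ordering for each bar, and scales the primal update so that the two objectives grow in proportion at each arrival. The idea of handing out marginal values level by level is theirs. After a change of variable, our algorithm is theirs with a discount factor removed (Section~\ref{sec:ext}). Our contribution is the analysis.

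Zhang and Conitzer~\cite{ZC20} extended the primal-dual approach to combinatorial constraints on the online side. Hathcock et al.~\cite{HJPSZ24} simplified the proofs of both papers and added values and costs. Their primal-dual calculation is short, but it first requires submodular water levels, together with their monotonicity, locality and duality properties. Patton~\cite{Patton26} treats all concave objectives with diminishing returns. He uses Fenchel duality and a potential that averages rescaled objectives with weight $e^t/(e-1)$, and he uses water levels to show that polymatroids fit this framework. Kesselheim et al.~\cite{KMPS26} prove the existence of an algorithm for that class through a minimax theorem and a martingale inequality. These four papers cover more general allocation problems than we do.

Our ingredients are classical. Lemma~\ref{lem:greedy} is Edmonds' greedy lemma~\cite{Edmonds70}, which is also used in~\cite{WW16}; we include its proof. Counting matched mass below each level goes back to the analyses of \textsc{Balance} in~\cite{KP00,MSVV07}. An inequality of the form $P+P'\ge\mathrm{OPT}$ also drives the continuous greedy algorithm~\cite{CCPV11}, and the density $e^t/(e-1)$ is that of randomized ski rental~\cite{KMMO94}.

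\paragraph{Organization}
Section~\ref{sec:pre} states the problems and three elementary facts. Section~\ref{sec:classical} shows the idea in the classical case. Section~\ref{sec:main} proves the main theorem, Section~\ref{sec:random} treats random arrivals, and Section~\ref{sec:end} lists two questions.

\section{Preliminaries}\label{sec:pre}

Let $G=(L,R,E)$ be a finite bipartite graph, and write $N(\cdot)$ for neighborhoods. The function $f:2^L\to\mathbb{R}_{\ge0}$ is monotone and submodular, that is, $f(S)\le f(S\cup T)$ and $f(S\cup T)+f(S\cap T)\le f(S)+f(T)$ for all $S,T\subseteq L$. We normalize $f(\emptyset)=0$.\footnote{This loses nothing. For matching, reset $f(\emptyset)$ to $0$. The function stays monotone and submodular, and the feasible matchings are unchanged. For vertex cover, use $f-f(\emptyset)$. Adding the constant back to the cost of every cover can only improve the ratio.}

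For a vector $x\in\mathbb{R}^E$, a vertex $v\in R$ and a set $S\subseteq L$, put
\[
x_v=\sum_{u\in N(v)}x_{uv},\qquad x_S=\sum_{u\in S}\sum_{v\in N(u)}x_{uv},\qquad |x|=\sum_{uv\in E}x_{uv}.
\]
A \emph{matroid matching} is a vector $x\ge0$ with $x_v\le1$ for all $v\in R$ and $x_S\le f(S)$ for all $S\subseteq L$. A \emph{vertex cover} is a set $C\subseteq L\cup R$ that meets every edge, and $\cost(C)=f(C\cap L)+|C\cap R|$.

\subsection{Problem statements}

The algorithm knows $L$ and can evaluate $f$. The vertices of $R$ appear one at a time, each with its edges. The input is fixed before the algorithm makes any random choice.
\begin{itemize}
\item \textbf{MOBM.} When $v$ appears, irrevocably choose $x_{uv}$ for $u\in N(v)$, keeping $x$ a matroid matching. Maximize $|x|$. As in the main theorem of~\cite{WW16}, $x$ may be fractional.
\item \textbf{MOBVC.} Maintain a cover $C$ of the edges seen so far, never removing a vertex. Minimize the expected final cost.
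\end{itemize}
Competitive ratios are measured against the best offline solution.

\subsection{Three elementary facts}\label{sec:facts}

First, a cover meets every edge, so every matroid matching $x$ and vertex cover $C$ satisfy
\begin{equation}\label{eq:weak}
|x|\le x_{C\cap L}+\sum_{v\in C\cap R}x_v\le\cost(C).
\end{equation}

Second, let $\tau\in[0,1]$ be random with density $e^t/(e-1)$. If $P$ is continuous and piecewise $C^1$ with $P(0)=0$, then
\begin{equation}\label{eq:int}
\E\bigl[P(\tau)+P'(\tau)\bigr]=\frac1{e-1}\int_0^1\bigl(e^tP(t)\bigr)'\,dt=\frac e{e-1}\,P(1).
\end{equation}

Third, marginal values respect the budgets. Order the edges by the arrival of their online ends, breaking ties arbitrarily. Given $A\subseteq R$, let $u_1v_1,\dots,u_mv_m$ be the edges whose online end $v_i$ lies in $A$, in this order, and let $U_i=\{u_1,\dots,u_i\}$. (Vertices may repeat.) The \emph{greedy vector} $g(A)\in\mathbb{R}^E$ is given by
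\[
g_{u_iv_i}(A)=f(U_i)-f(U_{i-1}),
\]
and is zero on all other edges. Its entries at $v$ do not depend on which later vertices belong to $A$.

\begin{lemma}[Edmonds]\label{lem:greedy}
We have $g(A)\ge0$, $|g(A)|=f(N(A))$, and $g_S(A)\le f(S)$ for all $S\subseteq L$.
\end{lemma}
\begin{proof}
The first claim is monotonicity and the second is a telescoping sum. If $u_i\in S$, submodularity applied to $U_{i-1}$ and $U_i\cap S$ gives
\[
f(U_i)-f(U_{i-1})\le f(U_i\cap S)-f(U_{i-1}\cap S).
\]
If $u_i\notin S$, the right side is zero. Summing gives $g_S(A)\le f(U_m\cap S)\le f(S)$.
\end{proof}

\section{Online Bipartite Matching and Vertex Cover}\label{sec:classical}

This section is motivation only. Let $f(S)=|S|$, and let each arriving vertex $v$ pour water into its lowest neighbors until it has poured one unit or they are all full. Let $a_v$ be the height at which it stops, and let $P(t)$ be the final volume of water below height $t$.

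The online vertices with $a_v<t$ and the offline vertices filled to height at least $t$ form a vertex cover. There are at most $P(t)$ of the former, since each has poured a whole unit below height $t$. There are $P'(t)$ of the latter, wherever this derivative exists. So the cover has size at most $P(t)+P'(t)$, and \eqref{eq:weak} and \eqref{eq:int} give the two ratios.

All that matters here is the width of the water at each height. For general $f$, the greedy vector supplies the right width.

\section{Matroid Online Bipartite Matching and Vertex Cover}\label{sec:main}

\subsection{The algorithm}\label{sec:alg}

Each arriving vertex $v$ runs a clock $t$ from $0$ to a stopping time $a_v\le1$. At time $t$ it collects the marginal value of its neighbors over the neighbors of the earlier vertices that were still running at time $t$. It stops when it cannot go on without exceeding one unit.

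\begin{algorithm}[h]
\caption{\textit{GreedyAverage}}
Draw $\tau\in[0,1]$ with density $e^t/(e-1)$, and set $C=\emptyset$\;
\For{each online vertex $v$}{
For $t\in[0,1]$, let $A^v_t$ consist of $v$ and the earlier vertices $w$ with $a_w\ge t$\;
Let $a_v$ be the largest $a\in[0,1]$ with $\int_0^a g_v(A^v_t)\,dt\le1$\;
Matching: set $x_{uv}=\int_0^{a_v}g_{uv}(A^v_t)\,dt$ for each $u\in N(v)$\;
Cover: add $N(v)$ to $C$ if $a_v\ge\tau$, and add $v$ otherwise\;
}
\end{algorithm}

The integrands are step functions that change only at earlier stopping times, so an arrival takes at most $|R|(|L|+1)$ evaluations of $f$. The stopping times and the matching do not depend on $\tau$.

\subsection{Counting-based analysis}\label{sec:analysis}

Let $A_t=\{v\in R:a_v\ge t\}$ be the set of all vertices running at time $t$. Later vertices do not affect the entries at $v$. Hence $g_{uv}(A_t)$ equals $g_{uv}(A^v_t)$ for $t\le a_v$, and it is zero for $t>a_v$. The outputs are therefore
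\begin{equation}\label{eq:out}
x=\int_0^1g(A_t)\,dt\qquad\text{and}\qquad C=C_\tau,\quad\text{where } C_t=N(A_t)\cup(R\setminus A_t).
\end{equation}
Let $P(t)=\int_0^t|g(A_s)|\,ds$ be the total collected by time $t$. Then $P(0)=0$ and $P(1)=|x|$.

\begin{lemma}[counting]\label{lem:count}
For all but finitely many $t\in[0,1]$, we have $\cost(C_t)\le P(t)+P'(t)$.
\end{lemma}
\begin{proof}
A vertex $v\notin A_t$ has $a_v<t\le1$. By continuity and the maximality of $a_v$, it collected exactly one unit before time $t$. Hence $|R\setminus A_t|\le P(t)$. Away from the stopping times, Lemma~\ref{lem:greedy} gives $f(N(A_t))=|g(A_t)|=P'(t)$.
\end{proof}

\begin{theorem}\label{thm:main}
\textit{GreedyAverage} is $(1-1/e)$-competitive for MOBM and $e/(e-1)$-competitive for MOBVC.
\end{theorem}
\begin{proof}
Each edge is covered when it appears, and $x_v\le1$ by the choice of $a_v$. By \eqref{eq:out}, $x$ is an average of greedy vectors, so Lemma~\ref{lem:greedy} gives $x\ge0$ and $x_S\le f(S)$ for all $S$. Thus both outputs are feasible.

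Let $x^*$ be an optimal matroid matching and $C^*$ an optimal cover. By \eqref{eq:weak}, then Lemma~\ref{lem:count} with \eqref{eq:int}, then \eqref{eq:weak} again,
\[
|x^*|\;\le\;\E[\cost(C_\tau)]\;\le\;\frac e{e-1}\,|x|\;\le\;\frac e{e-1}\,\cost(C^*).
\]
This chain contains both claims.
\end{proof}

\subsection{Extensions}\label{sec:ext}

Wang and Wong phrase their theorem for a deterministic fractional cover and for a particular algorithm. Both forms follow from the argument above. Write $\alpha=1/(e-1)$, and let $\phi(t)=\alpha(e^t-1)$ be the distribution function of $\tau$.

\paragraph{Fractional covers}
A fractional cover is a pair $(y,z)\in[0,1]^L\times[0,1]^R$ with $y_u+z_v\ge1$ on every edge. Its cost is
\[
\int_0^1f(L(\theta))\,d\theta+\sum_{v\in R}z_v,\qquad\text{where } L(\theta)=\{u:y_u\ge\theta\}.
\]
This is the average cost of the covers $L(\theta)\cup\{v:z_v\ge1-\theta\}$, so the offline optimum is still $\cost(C^*)$. Now maintain the probabilities
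\[
y_u=\Pr[u\in C]=\phi\Bigl(\max_{v\in N(u)}a_v\Bigr),\qquad z_v=\Pr[v\in C]=1-\phi(a_v),
\]
where an empty maximum is $0$. They are deterministic, never decrease, and form a fractional cover. Since $L(\phi(t))=N(A_t)$ for $t>0$, substituting $\theta=\phi(t)$ shows that this cover costs exactly $\E[\cost(C_\tau)]$.

\paragraph{The original algorithm}
When $v$ arrives, the algorithm of~\cite{WW16} takes the largest $b\le1$ with
\[
\int_0^b\bigl(f(L(\theta)\cup N(v))-f(L(\theta))\bigr)\,d\theta\le b+\alpha.
\]
It splits the integrand into the marginal values of the vertices $u\in N(v)$, and sets $x_{uv}$ to $u$'s share of the integral divided by $b+\alpha$. It then sets $z_v=1-b$ and raises $y_u$ to $\max\{y_u,b\}$ for $u\in N(v)$.

Substitute $\theta=\phi(t)$ and $b=\phi(a)$, so that $d\theta/(b+\alpha)=e^{t-a}\,dt$. The algorithm becomes \textit{GreedyAverage} with a discount: $a_v$ is the largest $a\le1$ with $p_v(a)\le1$, where
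\[
p_v(a)=\int_0^ae^{t-a}g_v(A^v_t)\,dt,\qquad\text{and}\qquad x_{uv}=\int_0^{a_v}e^{t-a_v}g_{uv}(A^v_t)\,dt.
\]
Its pair $(y,z)$ is the fractional cover of the previous paragraph. The order within $N(v)$ may now vary with $t$, which is harmless because Lemma~\ref{lem:greedy} holds for every order.

The discount is at most $1$, so $x$ is still feasible. Put $P(t)=\sum_vp_v(\min\{t,a_v\})$, so that again $P(0)=0$ and $P(1)=|x|$. A vertex with $a_v<t$ contributes $1$ to $P(t)+P'(t)$. A vertex with $a_v>t$ contributes $p_v(t)+p_v'(t)=g_v(A_t)$. Hence Lemma~\ref{lem:count} holds with equality, and Theorem~\ref{thm:main} follows for this algorithm too.

\section{Matroid Online Bipartite Matching in the Random Arrival Model}\label{sec:random}

Now let $f$ be a matroid rank function, and write $\spn(M)=\{u\in L:f(M\cup\{u\})=f(M)\}$. Each $v\in R$ has a fixed preference order on $N(v)$ and arrives at an independent uniform time in $[0,1]$. Greedy matches $v$ to its first neighbor outside the span of the matched offline vertices, if there is one. The matched set stays independent, so the result is an integral matroid matching. Goel and Mehta~\cite{GM08} analyzed the classical case, and Wang and Wong the matroid case, by the randomized primal-dual method of~\cite{DJK13}.

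Let $M_t$ be the set of offline vertices matched by time $t$, and let $M_t^{-v}$ be the same set in the run with $v$ deleted. We need the following observation from~\cite{WW16}.

\begin{lemma}[monotonicity]\label{lem:mono}
For all $v$ and $t$, we have $\spn(M_t^{-v})\subseteq\spn(M_t)$.
\end{lemma}
\begin{proof}
We use induction over the arrivals. The arrival of $v$ can only enlarge the right side. Suppose that $w\ne v$ takes $u$ in the run without $v$. Every neighbor that $w$ prefers to $u$ was spanned in that run, and hence in the full run. So in the full run, either $u$ is already spanned or $w$ takes it. In both cases the inclusion persists.
\end{proof}

\begin{theorem}\label{thm:random}
Under random arrivals, the expected size of Greedy's matching is at least $(1-1/e)|x^*|$, where $x^*$ is an optimal matroid matching.
\end{theorem}
\begin{proof}
Let $P(t)=\E|M_t|$, which is a polynomial in $t$, and let $W_t=\{v\in R:N(v)\not\subseteq\spn(M_t)\}$. Given that $v$ arrives at time $t$, it is matched with probability $\Pr[N(v)\not\subseteq\spn(M_t^{-v})]$. By Lemma~\ref{lem:mono},
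\[
P'(t)=\sum_{v\in R}\Pr\bigl[N(v)\not\subseteq\spn(M_t^{-v})\bigr]\ge\E|W_t|.
\]
The set $\spn(M_t)\cup W_t$ is a vertex cover of cost $|M_t|+|W_t|$. So \eqref{eq:weak} gives $|x^*|\le P(t)+P'(t)$ for every $t$, and \eqref{eq:int} gives $|x^*|\le\frac e{e-1}P(1)$.
\end{proof}

\section{Discussion and Future Research}\label{sec:end}

Both theorems come from a cover of cost at most $P+P'$. Under adversarial arrivals, $P$ pays for the online side and $P'$ for the offline side. Under random arrivals the roles are exchanged. The argument leaves two questions untouched.
\begin{itemize}
\item \textbf{Unequal bids.} Our algorithm treats all edges at an online vertex alike. Is there an equally direct count for the weighted problem of~\cite{HJPSZ24}?
\item \textbf{Integral matchings in adversarial order.} Our cover is integral but our matching is not. Wang and Wong asked whether integral matchings can attain $1-1/e$ without a small bid assumption. It would suffice to find a randomized integral algorithm that satisfies Lemma~\ref{lem:count} in expectation.
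\end{itemize}

\end{document}
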